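\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title{Local approximation of arbitrary functions by entire solutions\\ of nonlinear nonlocal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimension $n\ge2$, every function is locally a constant multiple of an entire solution of the fractional Allen--Cahn equation, up to a small error. The equation holds in the whole space, so there are no exterior data to choose. If $n\ge3$, the translates of one generic small solution suffice to approximate all functions in this sense. For general nonlinearities we classify the blow-up limits of small entire solutions, and we also treat parabolic and hyperbolic equations.
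\end{abstract}

\section{Introduction}

This paper is about the local shape of functions that solve a nonlocal equation \emph{in the whole space}. Dipierro, Savin and Valdinoci \cite{DSV1,DSV2} discovered that the solutions of a linear nonlocal equation in a ball approximate any function, provided that their values outside the ball can be chosen at will. We show that a nonlinear equation can produce the required exterior values by itself.

The model case is the following.

\begin{theorem}\label{AC}
Let $n\ge2$, $s\in(0,1)$, $k\in\N$, $r>0$, $f\in C^k(\overline{B_r})$ and $\eps>0$. For every sufficiently small $\delta>0$ there is $u\in C^\infty(\R^n)$, with $|u|\le\eps$, such that
\begin{gather}
(-\Delta)^su=u-u^3\quad\text{in the whole of }\R^n,\label{eqAC}\\
\|\delta^{-1}u-f\|_{C^k(B_r)}\le\eps.\notag
\end{gather}
\end{theorem}

The radius $r$ is arbitrary and the space variable is not rescaled. The factor $\delta$ cannot be removed, since bounded solutions of \eqref{eqAC} satisfy $|u|\le1$ and have uniformly bounded derivatives.

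Theorem~\ref{AC} needs both the nonlocality and the nonlinearity. If $s=1$, every limit of $u/\delta$ as $\delta\to0$ solves the Helmholtz equation
\begin{equation}\label{helm}
\Delta f+f=0.
\end{equation}
If $s<1$ and the cubic term is dropped, the bounded entire solutions again solve \eqref{helm}, see \cite{GMW,CLY}.

For the general statement, consider the equation
\begin{equation}\label{eqN}
(-\Delta)^su=u+N(u)\quad\text{in }\R^n,
\end{equation}
where $(-\Delta)^s$ has symbol $|\xi|^{2s}$, $N\in C^\infty(\R)$ and
$$N(u)=c\,u^m+O(u^{m+1})\quad\text{as }u\to0,\qquad c\ne0,\quad m\ge2.$$
After a dilation and the subtraction of a constant, this covers every equation $(-\Delta)^su=g(u)$, with $g$ analytic and not affine, near a zero of $g$ at which $g'>0$. An \emph{entire solution} is a bounded distributional solution in $\R^n$. By the usual bootstrap (see \cite[Propositions 2.8 and 2.9]{Si}), entire solutions are smooth and
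\begin{equation}\label{reg}
\|u\|_{C^k(\R^n)}\le C_k\quad\text{for every $k$, if }|u|\le1.
\end{equation}
Convergence in $C^\infty$ will always mean locally uniform convergence of all derivatives. Let $\BB$ be the set of the limits in $C^\infty(\R^n)$ of sequences $u_j/\delta_j$, where $\delta_j>0$ and the $u_j$ are entire solutions of \eqref{eqN} with $\|u_j\|_{L^\infty(\R^n)}\to0$.

\begin{theorem}\label{MAIN}
Let $s\in(0,1)$.
\begin{itemize}
\item[(i)] If $n\ge2$ and $m$ is odd, then $\BB=C^\infty(\R^n)$.
\item[(ii)] If $n\ge2$ and $m$ is even, then $f\in\BB$ if and only if $\Delta f+f=c\,a$ for some constant $a\ge0$.
\item[(iii)] If $n=1$, then every $f\in\BB$ solves $f''+f=0$.
\end{itemize}
\end{theorem}

So there is no intermediate behavior: either the limits solve the Helmholtz equation up to a constant, or they are arbitrary.

In dimension $n\ge3$ the solution in Theorem~\ref{AC} need not even depend on $f$. We call $u$ \emph{universal} if the functions $\lambda\,u(\cdot+y)$, with $\lambda>0$ and $y\in\R^n$, are dense in $C^\infty(\R^n)$.

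\begin{theorem}\label{UNIV}
Let $n\ge3$, $s\in(0,1)$ and $X:=L^4(\R^n)\cap L^\infty(\R^n)$. Let $\mathcal E$ be the Baire space of the entire solutions of \eqref{eqAC} with $\|u\|_X<\eps_0$. If $\eps_0>0$ is small, the universal solutions form a dense $G_\delta$ subset of $\mathcal E$.
\end{theorem}

The phenomenon is not tied to ellipticity, and for evolution equations it occurs in every dimension.

\begin{theorem}\label{EVOL}
Let $n\ge1$, $s\in(0,1)$, $d\in\{1,2\}$, $Q:=\overline{B_r}\times[-r,r]$, $f\in C^k(Q)$ and $\eps\in(0,1)$. There are $\delta>0$ and a classical solution $u$ of
$$\partial_t^du+(-\Delta)^su=u-u^3\quad\text{in }\R^n\times(-\infty,r]$$
such that $|u|\le\eps$ and $\|\delta^{-1}u-f\|_{C^k(Q)}\le\eps$. If $d=1$, then $u$ extends to a bounded solution in $\R^{n+1}$.
\end{theorem}

The density of $s$-harmonic functions was proved in \cite{DSV1} and extended to linear operators of arbitrary type in \cite{DSV2}; see also the monograph \cite{CDV}. A proof by duality, with applications to inverse problems, is in \cite{GSU}, and quantitative versions are in \cite{RS}. In these results the equation is imposed only in a bounded region. To our knowledge, no density theorem was known for entire solutions of a nonlinear nonlocal elliptic equation.

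For entire solutions, the closest work is that of Enciso and Peralta-Salas \cite{EP}. For $s=1$ and $n\ge4$, they turn small solutions of \eqref{helm} into solutions of the Allen--Cahn equation, and so obtain zero sets with components of any compact topology. Small solutions of nonlinear Helmholtz equations were constructed by contraction in \cite{Gu,Ma}; for variational constructions see \cite{EW} and, in the fractional case, \cite{SZ}. We also start from a solution of \eqref{helm}. In our argument, however, this solution is negligible in $B_r$, and the approximation comes from the nonlinear correction. Theorem~\ref{UNIV} is modeled on Birkhoff's universal entire function \cite{Bi}, whose translates approximate only holomorphic functions.

As an application, the interfaces of entire solutions can have any shape and any size.

\begin{corollary}\label{INT}
Let $n\ge2$, $k\ge1$, $\eps>0$, and let $D\Subset B_r$ be a smooth open set. There are an entire solution $u$ of \eqref{eqAC} and a diffeomorphism $\phi$ of $\R^n$, with $\|\phi-\mathrm{id}\|_{C^k}\le\eps$, such that
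$$\{u>0\}\cap B_r=\phi(D)\qquad\text{and}\qquad\{u=0\}\cap B_r=\phi(\partial D).$$
If $n\ge3$, all these solutions can be taken to be translates of a single one.
\end{corollary}

To see this, apply Theorem~\ref{AC} or~\ref{UNIV} in $C^{k+1}$ to a defining function of $D$, and use the Implicit Function Theorem. For $s=1$ the corollary is false, because a bounded nodal domain must have first Dirichlet eigenvalue less than~$1$.
\medskip

The paper is arranged as follows. Section~\ref{SPAN} contains the main idea. We send beams of Helmholtz waves that avoid $B_r$ and cross far from it. If their wave vectors add up to zero, the nonlinearity creates at the crossing a non-oscillating source, which is felt in $B_r$ through a tail of order $|x|^{-n-2s}$. Finitely many such tails generate any polynomial. Section~\ref{POLY} passes to exact solutions, and Section~\ref{COMPL} completes the proof of Theorem~\ref{MAIN}. Theorems~\ref{UNIV} and~\ref{EVOL} are proved in Sections~\ref{SU} and~\ref{SE}. Two technical results, on the fractional resolvent and on bounded solutions on cylinders, are proved in Appendices~A and~B.

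\section{Spanning all polynomials with the tails of resonant waves}\label{SPAN}

We first separate the local part of \eqref{eqN} from the nonlocal one. We write $\hat F(\xi):=\int F(x)e^{-ix\cdot\xi}dx$, and $O(R^{-\infty})$ means $O(R^{-M})$ for every $M$.

\begin{lemma}\label{KER}
Let $n\ge1$. There is a positive radial function $G\in L^1(\R^n)$ such that $G$ and $\hat G$ are smooth outside the origin, and the following hold.
\begin{itemize}
\item[(a)] If $u,F\in L^\infty(\R^n)$, then $(-\Delta)^su-u=F$ in $\R^n$ if and only if
$$-(\Delta+1)(u-G*F)=F/s\quad\text{in }\R^n.$$
\item[(b)] Let $\Gamma(x):=|x|^{-n-2s}$. There is $c_0>0$ such that, for every Schwartz function $\Theta$,
$$R^{n+2s}G(R\,\cdot)\to c_0\Gamma\qquad\text{and}\qquad R^{n+2s}(G*\Theta)(R\,\cdot)\to c_0\Big(\int\Theta\Big)\Gamma$$
in $C^\infty(\R^n\setminus\{0\})$ as $R\to\infty$.
\end{itemize}
\end{lemma}

The proof is in Appendix~A. The next statement is a simple version of the spanning lemmas of \cite{DSV1,DSV2}.

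\begin{lemma}\label{JET}
For every $K\in\N$, the vectors $(\partial^\alpha\Gamma(y))_{|\alpha|\le K}$, with $y\ne0$, span the whole space $\R^J$, where $J:=\#\{\alpha:|\alpha|\le K\}$.
\end{lemma}

\begin{proof}
Otherwise $P(\partial)\Gamma=0$ outside the origin, for some polynomial $P\ne0$. There, $\Gamma$ is a nonzero multiple of the inverse Fourier transform of $|\xi|^{2s}$. Hence $P(i\xi)|\xi|^{2s}$ is a polynomial. But it is not smooth along any line through the origin on which $P(i\xi)\not\equiv0$.
\end{proof}

From now on $n\ge2$, unless otherwise stated, and $S:=\partial B_1$. Let $\HH$ be the space of the real-valued Herglotz waves
$$h(x)=\int_Sa(\omega)e^{ix\cdot\omega}\,d\omega,\qquad\|h\|_\HH:=\|a\|_{L^2(S)}.$$
We call $a$ the density of $h$. These functions solve \eqref{helm}, all their derivatives are bounded by $C\|h\|_\HH$, and translations preserve the norm.

\begin{lemma}\label{HERG}
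Given $k$ and $r$, there is $C$ such that the following hold for all $\ell\ge1$.
\begin{itemize}
\item[(a)] If the density of $h\in\HH$ is orthogonal to the spherical harmonics of degree at most $\ell$, then $\|h\|_{C^k(B_r)}\le Ce^{-\ell}\|h\|_\HH$.
\item[(b)] If $v$ solves \eqref{helm} in $B_{4r}$ and $|v|\le1$, there is $h\in\HH$ with $\|h\|_\HH\le(C\ell)^\ell$ and $\|v-h\|_{C^k(B_r)}\le C2^{-\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
The wave whose density is a spherical harmonic $Y$ of degree $l$ equals $(2\pi)^{n/2}i^lj_l(|x|)Y(x/|x|)$, where
$$j_l(t):=t^{1-n/2}J_{l+n/2-1}(t)=c_l\,t^l\big(1+O(1/l)\big),\qquad(Cl)^{-l}\le c_l\le(C/l)^l,$$
for $l\ge1$ and bounded $t$, by the power series of the Bessel function. Thus, if $a=\sum a_l$ is the expansion of the density, then $\|h\|_{L^2(B_t)}^2=\sum b_l(t)^2\|a_l\|_{L^2}^2$. Here $b_l(t)>0$ and, for $l\ge1$ and $C=C(t)$,
$$(Cl)^{-l}\le b_l(t)\le(C/l)^l,\qquad b_l(t)\le C2^{-l}b_l(2t).$$
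This gives (a) with $L^2(B_{2r})$ in place of $C^k(B_r)$. By separation of variables, $v$ has an expansion of the same form in $L^2(B_{4r})$. Truncating it at degree $\ell$ gives (b) with the norm of $L^2(B_{2r})$. Interior estimates conclude the proof.
\end{proof}

Now we introduce the beams. Let $\sigma>0$ be small, and let $\beta\in C_0^\infty(B_\sigma)$ be even and nonnegative, with $\beta(0)>0$. For $\zeta\in S$ set
$$\psi_\zeta(x):=\int_S\beta(\omega-\zeta)e^{ix\cdot\omega}\,d\omega,$$
so that $\psi_{-\zeta}=\overline{\psi_\zeta}$. If $x/|x|$ has distance at least $2\sigma$ from both $\zeta$ and $-\zeta$, the phase has no stationary points on the support of the integrand. Integration by parts then gives
\begin{equation}\label{nonst}
\Big|\int_S\beta(\omega-\zeta)\varphi(\omega)e^{ix\cdot\omega}\,d\omega\Big|\le C_M|x|^{-M}\|\varphi\|_{H^M(S)}\quad\text{for all }M\in\N.
\end{equation}
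We record two consequences.
\begin{itemize}
\item[(B1)] Let $y/|y|$ have distance at least $3\sigma$ from $\pm\zeta$. Then $\psi_\zeta(\cdot+Ry)$ and its derivatives are $O(R^{-\infty})$ in $B_{\sqrt R}$. Moreover, the projection of its density on the harmonics of degree at most $\sqrt R$ is $O(R^{-\infty})$ in $L^2(S)$, because $\|\varphi\|_{H^M}\le CR^{M/2}\|\varphi\|_{L^2}$ on their span.
\item[(B2)] Let $|\zeta\pm\zeta'|\ge4\sigma$. Then $\psi_\zeta\psi_{\zeta'}$ is a Schwartz function. Its Fourier transform is nonnegative, and it is positive at $\zeta+\zeta'$, because $(\omega,\omega')\mapsto\omega+\omega'$ is a submersion at $(\zeta,\zeta')$.
\end{itemize}

We say that $f\in C^\infty(\R^n)$ is \emph{attainable} if there are $A\ge1$ and, for all large real $R$, waves $h_R\in\HH$ and numbers $\eta_R$ such that
\begin{gather}
\|h_R\|_\HH\le C,\qquad R^{-A}\le\eta_R\le C,\qquad\eta_R^{-1}\,c\,G*(h_R^m)\to f\ \text{ in }C^\infty(\R^n),\label{att1}\\
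\|h_R\|_{C^k(B_r)}=O(e^{-\sqrt R})\quad\text{for all $k$ and $r$.}\label{att2}
\end{gather}
To prove that $f$ is attainable, it is enough to obtain \eqref{att1} for a real-valued combination $H_R$, with bounded coefficients, of finitely many beams as in (B1). Indeed, define $h_R$ by removing from the density of $H_R$ the harmonics of degree at most $\sqrt R$. Then $\|h_R-H_R\|_\HH=O(R^{-\infty})$, so \eqref{att1} is preserved, and \eqref{att2} follows from Lemma~\ref{HERG}(a).

\begin{proposition}\label{CORE}
If $m$ is odd, every polynomial $f$ of degree at most $K$ is attainable, with $\eta_R=R^{-n-2s-K}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the directions.} Write $m=2\nu+1$ and set
$$\omega_0:=e_1,\qquad\omega_\pm:=-\frac{e_1}{2\nu}\pm\sqrt{1-\frac1{4\nu^2}}\;e_2,\qquad Z:=\{\pm\omega_0,\pm\omega_+,\pm\omega_-\}\subset S.$$
The integer relations among $\omega_0,\omega_+,\omega_-$ are the multiples of $\omega_0+\nu\omega_++\nu\omega_-=0$. Hence some sum of $m$ elements of $Z$ vanishes (repetitions are allowed), while no sum with a smaller odd number of terms does.

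By Lemma~\ref{JET}, there are $y_1,\dots,y_J\ne0$ such that the square matrix $(\partial^\alpha\Gamma(y_j))_{|\alpha|\le K,\,j\le J}$ is invertible. Choose rotations $O_1,\dots,O_J$ with two properties:
\begin{itemize}
\item $y_j/|y_j|\notin Z_j:=O_jZ$ for every $j$;
\item if each $z_j$ is a sum of at most $m$ elements of $Z$ and $\sum_jO_jz_j=0$, then all the $z_j$ vanish.
\end{itemize}
Almost every choice works. Indeed, there are finitely many conditions, and for $z\ne0$ the law of $Oz$ under the Haar measure has no atoms, since $n\ge2$. It follows that
\begin{equation}\label{pure}
\text{if }\zeta_i\in Z_{j_i}\text{ and }\zeta_1+\dots+\zeta_m=0,\text{ then }j_1=\dots=j_m.
\end{equation}
In fact, the terms with a given index $j$ must add up to zero. One of these groups has an odd number of terms, so it contains all $m$ of them.

We fix $\sigma$ so small that (B1) applies to $y_j$ and each $\zeta\in Z_j$, that (B2) applies to any two non-parallel vectors of $Z_j$, and that every nonzero sum of $m$ elements of $\bigcup_jZ_j$ has length at least $2m\sigma$. For bounded real numbers $\theta_j=\theta_j(R)$, to be chosen, let
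$$H_R(x):=\sum_{j=1}^J\theta_j\sum_{\zeta\in Z_j}\psi_\zeta(x+Ry_j).$$

\emph{Step 2: the interactions.} We expand $H_R^m$ into products $\Pi$ of $m$ beams, with directions $\zeta_1,\dots,\zeta_m$. If $\sum\zeta_i\ne0$, then $\hat\Pi$ is supported in a fixed compact subset of $\R^n\setminus\{0\}$. Since $\hat G$ is smooth there, $G*\Pi=\varphi*\Pi$ for a fixed Schwartz function $\varphi$. As $\Pi$ is bounded in $\R^n$ and is $O(R^{-\infty})$ in $B_{\sqrt R}$, we get $G*\Pi=O(R^{-\infty})$ in every $C^k(B_r)$.

By \eqref{pure}, the remaining products add up to $\sum_j\theta_j^m\Theta_j(\cdot+Ry_j)$, where
$$\Theta_j:=\sum_{\substack{\zeta_1,\dots,\zeta_m\in Z_j\\ \zeta_1+\dots+\zeta_m=0}}\psi_{\zeta_1}\cdots\psi_{\zeta_m}.$$
This sum is nonempty and real-valued. Since $m$ is odd, each term contains two non-parallel directions, say $\zeta_1$ and $\zeta_2$. By (B2), the term is a Schwartz function and its integral is
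$$\int_{S^{m-2}}\widehat{\psi_{\zeta_1}\psi_{\zeta_2}}(-\xi_3-\dots-\xi_m)\prod_{i=3}^m\beta(\xi_i-\zeta_i)\,d\xi_i>0.$$
Thus $\int\Theta_j>0$. With $U_j:=c\,G*\Theta_j$, we have shown that, in every $C^k(B_r)$,
\begin{equation}\label{tails}
c\,G*(H_R^m)=V_R+O(R^{-\infty}),\qquad\text{where }V_R:=\sum_j\theta_j^m\,U_j(\cdot+Ry_j).
\end{equation}

\emph{Step 3: the amplitudes.} By Lemma~\ref{KER}(b), the matrix with entries $R^{n+2s+|\alpha|}\partial^\alpha U_j(Ry_j)$ converges to an invertible one. So, for large $R$, the linear system
$$\sum_j\theta_j^m\,R^{n+2s+|\alpha|}\,\partial^\alpha U_j(Ry_j)=R^{|\alpha|-K}\,\partial^\alpha f(0),\qquad|\alpha|\le K,$$
determines bounded real numbers $\theta_j^m$. As $m$ is odd, it determines real $\theta_j$. With this choice, the derivatives of $\eta_R^{-1}V_R-f$ of order at most $K$ vanish at the origin. Those of higher order are $O(1/R)$ in $B_r$, again by Lemma~\ref{KER}(b). Hence $\eta_R^{-1}V_R\to f$ in $C^\infty(\R^n)$, and \eqref{tails} gives \eqref{att1}.
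\end{proof}

\section{Proof of Theorem \ref{MAIN} when $f$ is a polynomial}\label{POLY}

We have to turn the waves $h_R$ into exact solutions of \eqref{eqN}. In low dimension they decay too slowly for the usual contraction argument. We therefore replace them by waves that are periodic, with a large period, in $x':=(x_1,\dots,x_{n-1})$.

For $\rho\ge2$ with $\rho^2\in\N+\frac12$, let $\Omega_\rho:=\{\omega\in S:\rho\,\omega'\in\Z^{n-1}\}$. Let $\PP_\rho$ be the space of the real-valued sums
$$p(x)=\sum_{\omega\in\Omega_\rho}p_\omega e^{ix\cdot\omega},\qquad\text{with norm }|p|_\rho:=\sum_\omega|p_\omega|.$$

\begin{proposition}\label{EXIST}
Given $r>0$, there is $C$, independent of $\rho$, with the following property. For every $p\in\PP_\rho$ with $|p|_\rho\le\rho$ there is a function $w$ satisfying
\begin{equation}\label{w}
-(\Delta+1)w=\frac cs\,p^m\ \text{ in }\R^n,\qquad\|w\|_{L^\infty(B_{4r})}\le\rho^C,
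\end{equation}
and such that, whenever $0<\tau\le\rho^{-C}$, $q\in\PP_\rho$ and $|q|_\rho\le\tau^{-1/2}$, equation \eqref{eqN} has an entire solution $u$ with $|u|\le\rho^C\tau$ and
\begin{equation}\label{exp}
\big\|u-\tau p-\tau^m\big(q+w+c\,G*(p^m)\big)\big\|_{L^\infty(B_r)}\le\rho^C\tau^{m+s/2}.
\end{equation}
\end{proposition}

This is proved in Appendix~B. To pass from $\HH$ to $\PP_\rho$ we use norming sets, as in \cite{JSW}.

\begin{lemma}\label{DISC}
If $\rho$ is large, for every $h\in\HH$ there is $h^\sharp\in\PP_\rho$ with $|h^\sharp|_\rho\le C\|h\|_\HH$ and
$$\|h^\sharp-h\|_{C^k(B_{\rho^{1/3}})}\le C_k\,e^{-\rho^{1/3}}\|h\|_\HH\quad\text{for every }k.$$
\end{lemma}

\begin{proof}
Rounding the coordinates of $\rho\,\omega'$ towards zero, we see that every $\omega\in S$ has geodesic distance at most $C_0\rho^{-1/2}$ from $\Omega_\rho$. Let $D:=\lfloor\sqrt\rho/(2C_0)\rfloor$. Bernstein's inequality on great circles gives $\max_S|P|\le2\max_{\Omega_\rho}|P|$ for all polynomials $P$ of degree at most $D$.

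Let $a$ be the density of $h$. By the Hahn--Banach Theorem, there are numbers $p_\omega$ with $\sum|p_\omega|\le2\|a\|_{L^1}$ and $\sum p_\omega P(\omega)=\int_SaP$ for all such $P$. Let $h^\sharp$ be the real part of $\sum p_\omega e^{ix\cdot\omega}$. The derivatives of $h^\sharp-h$ of order at most $D$ vanish at the origin, and all its directional derivatives are bounded by $3\|a\|_{L^1}$. So, if $|\alpha|\le k\le D$,
$$|\partial^\alpha(h^\sharp-h)(x)|\le3\|a\|_{L^1}\frac{|x|^{D-k}}{(D-k)!}.$$
Since $D$ is of order $\sqrt\rho$, the claim follows.
\end{proof}

\begin{proposition}\label{TRANS}
Let $f_0$ be attainable, let $f_1$ solve \eqref{helm} in $\R^n$, and set $\delta_R:=e^{-mR^{1/4}}\eta_R$. Given $k$ and $r$, for all large $R$ there is an entire solution $u_R$ of \eqref{eqN} such that, as $R\to\infty$,
$$\|u_R\|_{L^\infty(\R^n)}\to0\qquad\text{and}\qquad\delta_R^{-1}u_R\to f_0+f_1\ \text{ in }C^k(B_r).$$
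\end{proposition}

\begin{proof}
\emph{Step 1: the main wave.} Choose an admissible $\rho\in[R^{3A/s},2R^{3A/s}]$ and let $p:=h_R^\sharp$. Then $|p|_\rho\le C$ and $\rho^{1/3}\ge R$, so $p$ satisfies \eqref{att2}. By Lemmas~\ref{DISC} and~\ref{KER}(b),
$$\|G*(p^m-h_R^m)\|_{C^k(B_r)}\le C\big(e^{-R}+\rho^{-2s/3}\big)=o(\eta_R).$$
Therefore $\eta_R^{-1}c\,G*(p^m)\to f_0$ in $C^k(B_r)$.

\emph{Step 2: the correcting wave.} Let $w$ be as in \eqref{w}. Let $\Phi$ be the real part of the outgoing fundamental solution of $-\Delta-1$, let $\chi\in C_0^\infty(\R^n)$ equal $1$ in $B_{4r}$, and set $w_0:=\frac cs\,\Phi*(\chi p^m)$. Then $w_0=O(e^{-\sqrt R})$ in $C^k(B_{4r})$.

The function $\eta_Rf_1-w+w_0$ solves \eqref{helm} in $B_{4r}$ and is bounded there by $R^C$. We apply Lemma~\ref{HERG}(b) to it, with $\ell$ a large multiple of $\log R$. For large $R$ we obtain $\tilde h\in\HH$ with
$$\|\tilde h\|_\HH\le e^{(\log R)^2}\qquad\text{and}\qquad\|\tilde h+w-\eta_Rf_1\|_{C^k(B_r)}=o(\eta_R).$$
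By Lemma~\ref{DISC}, the wave $q:=\tilde h^\sharp$ satisfies $|q|_\rho\le Ce^{(\log R)^2}$ and
\begin{equation}\label{lim}
\eta_R^{-1}\big(q+w+c\,G*(p^m)\big)\to f_0+f_1\quad\text{in }C^k(B_r).
\end{equation}

\emph{Step 3: the exact solution.} Take $\tau:=e^{-R^{1/4}}$, so that $\delta_R=\tau^m\eta_R$. For large $R$, Proposition~\ref{EXIST} gives an entire solution $u_R$, and $u_R\to0$ uniformly. Let $E$ be the function estimated in \eqref{exp}. Then $|E|\le\tau^{m+s/3}$ in $B_r$. Moreover, $E$ is bounded in every $C^{k'}(B_r)$, by \eqref{reg} and interior estimates for \eqref{w}. Interpolating, with $k'$ large, we find
$$\|E\|_{C^k(B_r)}\le C\tau^{m+s/4}=o(\delta_R).$$
Finally, $\|\tau p\|_{C^k(B_r)}=O(e^{-\sqrt R})=o(\delta_R)$. The claim now follows from \eqref{lim}.
\end{proof}

By Propositions~\ref{CORE} and~\ref{TRANS} and a diagonal argument, $\BB$ contains all polynomials when $m$ is odd.

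\section{Completion of the proof of Theorems \ref{AC} and \ref{MAIN}}\label{COMPL}

The set $\BB$ is closed and polynomials are dense in $C^\infty(\R^n)$. This proves Theorem~\ref{MAIN}(i). Polynomials are also dense in $C^k(\overline{B_r})$, and $\delta_R=e^{-3R^{1/4}}R^{-n-2s-K}$ takes all small positive values as $R\to\infty$. This proves Theorem~\ref{AC}.

For even $m$, the obstruction is the following Harnack property of the tails.

\begin{lemma}\label{POS}
Let $F_j\ge0$ be smooth bounded functions with $F_j\to0$ in $C^\infty(\R^n)$. If $a_j:=(G*F_j)(0)$ is bounded, then $G*F_j-a_j\to0$ in $C^\infty(\R^n)$.
\end{lemma}

\begin{proof}
Let $|\alpha|\ge1$ and $M\ge2r+1$. By Lemma~\ref{KER}(b), $|\partial^\alpha G(x-y)|\le CG(y)/M$ for $x\in B_r$ and $|y|\ge M$. Splitting $F_j$ by a cutoff equal to $1$ in $B_M$, we get $|\partial^\alpha(G*F_j)|\le o(1)+Ca_j/M$ in $B_r$. Now let $j\to\infty$ and then $M\to\infty$.
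\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}(ii)]
Let $u_j/\delta_j\to f$ as in the definition of $\BB$. Since $m$ is even, $F_j:=N(u_j)/(c\,\delta_j)$ is nonnegative for large $j$. It is the product of $u_j/\delta_j$ and a smooth function of $u_j$ that vanishes at $0$. By \eqref{reg}, $u_j\to0$ in $C^\infty$, hence $F_j\to0$ in $C^\infty$. Let $a_j:=(G*F_j)(0)\ge0$. By Lemma~\ref{KER}(a) and Lemma~\ref{POS}, applied to $F_j/(1+a_j)$,
$$(\Delta+1)\frac{u_j}{\delta_j}=c\,(\Delta+1)(G*F_j)-\frac cs\,F_j=c\,a_j+o(1+a_j)$$
locally uniformly. The left side converges. So $a_j$ tends to some $a\ge0$, and $\Delta f+f=c\,a$.

Conversely, suppose that $f=c\,a+f_1$, with $a\ge0$ and $f_1$ solving \eqref{helm}. Let
$$H_R:=(\psi_{e_1}+\psi_{-e_1})(\cdot+Re_2),\qquad\eta_R:=(G*H_R^m)(0).$$
Since $H_R^m\ge0$ and $\psi_{e_1}(0)>0$, we have $C^{-1}R^{-n-2s}\le\eta_R\le C$. By (B1), Lemma~\ref{POS} applies to $H_R^m/\eta_R$, and gives $\eta_R^{-1}G*H_R^m\to1$. Using the waves $a^{1/m}H_R$, we see that the constant $c\,a$ is attainable. Hence $f\in\BB$, by Proposition~\ref{TRANS}.
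\end{proof}

Part (iii) follows from the energy identity of Appendix~B and is proved at the end of that appendix.

\section{Universal solutions and proof of Theorem \ref{UNIV}}\label{SU}

Here $N(u)=-u^3$ and $n\ge3$, so that $b:=2(n+1)/(n-1)\le4$. We use two classical estimates:
$$\|h\|_{L^b}\le C\|h\|_\HH\qquad\text{and}\qquad\|\Phi*F\|_{L^b}\le C\|F\|_{L^{b'}}.$$
The first is the Stein--Tomas inequality \cite{To}. The second is due to Kenig, Ruiz and Sogge \cite{KRS}; see also \cite{EW}.

The first estimate gives $\HH\subset X$. Set $\mathcal TF:=\frac1s\Phi*F+G*F$. Since $b'\ge4/3$, the second estimate and interior estimates for $\Delta+1$ show that $\mathcal T$ is bounded from $L^{4/3}\cap L^\infty$ to $X$. Hence, for small $\eps_0$, the map
$$\Psi(u):=u+\mathcal T(u^3)$$
is bi-Lipschitz from $\{\|u\|_X<2\eps_0\}$ onto an open neighborhood of $0$ in $X$. It commutes with translations. By Lemma~\ref{KER}(a), $u$ solves \eqref{eqAC} if and only if $\Psi(u)$ solves \eqref{helm}. In particular, $\mathcal E$ is relatively open in a closed subset of $X$, so it is a Baire space.

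Let $\mathcal O\subset C^\infty(\R^n)$ be open and nonempty. We claim that
\begin{equation}\label{small}
\text{there are $u_1\in\mathcal E$, with $\|u_1\|_X$ arbitrarily small, and $\lambda>0$ such that $\lambda u_1\in\mathcal O$.}
\end{equation}
Take a polynomial $f_0\in\mathcal O$ and repeat the proof of Proposition~\ref{TRANS} with $f_1=0$ and without periodization. That is, put
$$p:=h_R,\qquad w:=-\tfrac1s\,\Phi*(p^3),\qquad q:=\tilde h,\qquad u_R:=\Psi^{-1}(\tau p+\tau^3q).$$
Then $w$ is uniformly bounded and solves the equation in \eqref{w}. Also $\|u_R\|_X\le C\tau$ and $\|u_R-\tau p\|_X\le C\tau^{5/2}$, so that
$$u_R=\tau p+\tau^3\big(q+w-G*(p^3)\big)+O(\tau^{9/2})\quad\text{in }X.$$
This replaces \eqref{exp}. Steps 2 and 3 of that proof now give \eqref{small}.

Let $\mathcal U$ be the set of the $u\in\mathcal E$ such that $\lambda u(\cdot+y)\in\mathcal O$ for some $\lambda>0$ and $y\in\R^n$. By \eqref{reg}, convergence in $\mathcal E$ implies convergence in $C^\infty$, so $\mathcal U$ is open. To see that it is dense, take $u_0\in\mathcal E$, take $u_1$ and $\lambda$ as in \eqref{small}, and set
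$$v_y:=\Psi^{-1}\big(\Psi(u_0)+\Psi(u_1)(\cdot-y)\big).$$
If $u_1$ is small, then $v_y\in\mathcal E$ and $\|v_y-u_0\|_X\le C\|u_1\|_X$ for every $y$. The translate $\tilde v_y:=v_y(\cdot+y)$ satisfies
$$\Psi(\tilde v_y)=\Psi(u_0)(\cdot+y)+\Psi(u_1).$$
Along a sequence with $|y|\to\infty$, we have $\tilde v_y\to v$ in $C^\infty$, with $\|v\|_X\le\eps_0$. Moreover $\tilde v_y^3\rightharpoonup v^3$ in $L^{b'}$ and $\Psi(u_0)(\cdot+y)\rightharpoonup0$ in $L^4$. Hence $\Psi(v)=\Psi(u_1)$, that is, $v=u_1$. So $\lambda\tilde v_y\in\mathcal O$ for some $y$, and $v_y\in\mathcal U$.

The set of universal solutions is the intersection of the sets $\mathcal U$, as $\mathcal O$ ranges in a countable basis. Theorem~\ref{UNIV} follows from Baire's Theorem.

\section{Evolution equations and proof of Theorem \ref{EVOL}}\label{SE}

In this section $n\ge1$, and we may assume that $k\ge2$. The beams are replaced by wave packets that grow out of $u=0$ from $t=-\infty$.

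\emph{Step 1: the linear problem.} For $\theta,z\ge0$ let
$$E(\theta,z):=e^{\theta(1-z)}\ \text{ if }d=1,\qquad E(\theta,z):=\frac{\sinh(\theta\sqrt{1-z})}{\sqrt{1-z}}\ \text{ if }d=2.$$
This is an entire function of $z$, with $|E|\le(1+\theta)e^\theta$ for $z\ge0$ and $\partial_zE(\theta,0)<0$ for $\theta>0$. By Cauchy's estimates, $|\partial_z^jE|\le C_je^{5\theta/4}$ for bounded $z\ge0$. The operator
$$\VV F(t):=\int_0^\infty E\big(\theta,(-\Delta)^s\big)F(t-\theta)\,d\theta$$
is a right inverse of $\partial_t^d+(-\Delta)^s-1$. In the norms
$$\|u\|_\gamma:=\sum_{j\le k}\,\sup_{t\le r}\,e^{-\gamma t}\|\partial_t^ju(t)\|_{H^{k+n}(\R^n)}$$
we have
\begin{equation}\label{tri}
\|\VV F\|_{1/2}\le C\|F\|_{3/2}\qquad\text{and}\qquad\|u_1u_2u_3\|_{3/2}\le C\prod_i\|u_i\|_{1/2}.
\end{equation}
A \emph{packet} is a solution of the linear equation of the form
$$h(x,t)=\int a(\xi)\,e^{ix\cdot\xi+t\lambda(\xi)}\,d\xi,\qquad\lambda(\xi):=(1-|\xi|^{2s})^{1/d},$$
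where $a\in C_0^\infty(\{0<|\xi|^{2s}<1/2\})$ is real and even. Every Schwartz seminorm of $\partial_t^jh(\cdot,t)$ is $O(e^{t/2})$ for $t\le r$.

\emph{Step 2: the tails.} The spatial Fourier transform of $V_h:=\VV(h^3)$ is $B(\xi,|\xi|^{2s},t)$, where
$$B(\xi,z,t):=\int_0^\infty E(\theta,z)\,\widehat{h^3}(\xi,t-\theta)\,d\theta$$
is smooth for $z\ge0$ and compactly supported in $\xi$. We expand $B$ by Taylor's formula at $(\xi,z)=0$ and put $z=|\xi|^{2s}$. If enough terms are taken, the remainder has any prescribed number of continuous derivatives in $\xi$. Inverting the Fourier transform, we get the asymptotic expansion
$$V_h(x,t)\sim\sum_{j\ge1}\sum_{\alpha\in\N^n}q_{j,\alpha}(t)\,\partial^\alpha|x|^{-n-2sj}\qquad\text{as }|x|\to\infty.$$
It is uniform for $|t|\le r$ and can be differentiated in $x$ and $t$. The leading coefficient $q_h:=q_{1,0}$ is a fixed nonzero multiple of
$$\int_0^\infty\partial_zE(\theta,0)\int_{\R^n}h^3(x,t-\theta)\,dx\,d\theta.$$
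Consequently, for $y\ne0$, the function $V_h(x+Ry,t)$ has an expansion in $C^k(Q)$ in the powers $R^{-\mu}$, where $\mu$ ranges in the discrete set $\{n+2sj+l:j\ge1,\ l\ge0\}$. The coefficient of $R^{-n-2s-K}$ is continuous in $y$ and has the form
\begin{equation}\label{coef}
P_{h,y,K}(x,t)=q_h(t)\sum_{|\alpha|=K}\frac{\partial^\alpha\Gamma(y)}{\alpha!}\,x^\alpha+\sum_{|\alpha|<K}\tilde q_\alpha(t)\,x^\alpha,
\end{equation}
with smooth functions $\tilde q_\alpha$.

\emph{Step 3: density.} Let $a\ge0$ be a sum of four equal even bumps, concentrating at $\pm\xi_0$ and $\pm2\xi_0$, with $\xi_0\ne0$ small. Then $\int h^3dx$ is a nontrivial positive superposition of exponentials in $t$, whose exponents concentrate at $\kappa:=2\lambda(\xi_0)+\lambda(2\xi_0)$. So suitable multiples of $q_h$ converge to $e^{\kappa t}$ in $C^k([-r,r])$. The numbers $\kappa$ fill an interval. Differentiating in $\kappa$, we see that the closed span of the $q_h$ contains all the functions $t^je^{\kappa t}$, hence it is $C^k([-r,r])$.

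By \eqref{coef}, Lemma~\ref{JET} and induction on $K$, the closed span of the $P_{h,y,K}$ contains all polynomials in $(x,t)$. So we may assume that $f$ is a finite linear combination of functions $P_{h_i,y_i,K_i}$. After a small perturbation, we may also assume that the points $2^ly_i$, with $l\in\N$, are all distinct.

Given $\mu=n+2s+K$, choose a polynomial $\sum_lb_lz^l$ that equals $1$ at $2^{-\mu}$ and vanishes at $2^{-\mu'}$ for the finitely many exponents $\mu'<\mu$ of the expansion. Then
$$R^\mu\sum_lb_l\,V_h(x+2^lRy,t)\to P_{h,y,K}\quad\text{in }C^k(Q).$$
After relabeling, we have therefore found $A>0$, finitely many packets $h_i$, distinct points $y_i\ne0$ and bounded real numbers $\theta_i(R)$ such that
$$-R^A\sum_i\theta_i(R)^3\,V_{h_i}(x+Ry_i,t)\to f\quad\text{in }C^k(Q).$$

\emph{Step 4: the exact solution.} Let $H:=\sum_i\theta_i(R)\,h_i(x+Ry_i,t)$. Then $\|H\|_{1/2}\le C$ and $\|H\|_{C^k(Q)}=O(R^{-\infty})$. The mixed products in $H^3$ are $O(R^{-\infty})$ in the norm $\|\cdot\|_{3/2}$. Hence $-R^A\VV(H^3)\to f$ in $C^k(Q)$.

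Put $\tau:=R^{-A}$. By \eqref{tri} and the contraction principle, for large $R$ the equation $u=\tau H-\VV(u^3)$ has a solution, and
$$u=\tau H-\tau^3\,\VV(H^3)+O(\tau^5)\quad\text{in the norm }\|\cdot\|_{1/2}.$$
Thus $u\to0$ uniformly and $\tau^{-4}u\to f$ in $C^k(Q)$. If $d=1$, comparison with the constants $\pm1$ allows us to continue $u$ for all $t>r$. This proves Theorem~\ref{EVOL}.

\appendix

\section*{Appendix A -- The fractional resolvent and proof of Lemma \ref{KER}}

We use a variant of Kato's formula for the resolvent of a fractional power \cite{Ka}. For $z>0$,
\begin{align}
\frac1{z^s-1}-\frac1{s(z-1)}&=\int_0^\infty\frac{\varpi(\lambda)\,d\lambda}{\lambda+z},\qquad\varpi(\lambda):=\frac{\sin\pi s}{\pi}\,\frac{\lambda^s}{|\lambda^se^{i\pi s}-1|^2},\label{st1}\\
\frac{z^s-1}{z-1}&=\frac{\sin\pi s}\pi\int_0^\infty\frac{\lambda^s\,d\lambda}{(1+\lambda)(\lambda+z)}.\label{st2}
\end{align}
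Indeed, both left sides are bounded and holomorphic in $\mathbb C\setminus(-\infty,0]$ and decay like a power at infinity. The formulas then follow from Cauchy's formula on a keyhole contour. Note that $0<\varpi(\lambda)\le C\min\{\lambda^s,\lambda^{-s}\}$.

Let $Y_\lambda>0$ be the kernel of $(\lambda-\Delta)^{-1}$, so that $\|Y_\lambda\|_{L^1}=1/\lambda$, and define
\begin{equation}\label{G}
G:=\int_0^\infty\varpi(\lambda)\,Y_\lambda\,d\lambda.
\end{equation}
Then $G$ is positive, radial and integrable. Its Fourier transform is \eqref{st1} with $z=|\xi|^2$, which is smooth for $\xi\ne0$.

To prove (a), let $W$ be the space of the smooth functions whose derivatives of all orders are integrable. The space $C_0^\infty$ is dense in $W$, and $\Delta$, $(-\Delta)^s$ and convolution with $G$ act continuously on $W$. So both equations in (a) can be tested with functions in $W$. The operator $\mathcal M\varphi:=\varphi/s-G*(\Delta+1)\varphi$ has symbol $(|\xi|^2-1)/(|\xi|^{2s}-1)$. By \eqref{st2}, the reciprocal of this symbol is the Fourier transform of an integrable function. Hence $\mathcal M$ maps $W$ onto $W$. Now (a) follows from the identity
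$$-\int(u-G*F)\,(\Delta+1)\varphi-\frac1s\int F\varphi=\int u\,\big((-\Delta)^s-1\big)\mathcal M\varphi-\int F\,\mathcal M\varphi.$$

To prove (b), note that $|\partial^\alpha Y_\lambda|\le C\lambda^{-1/2}e^{-\sqrt\lambda/C}$ on compact subsets of $\R^n\setminus\{0\}$. So $G$ is smooth there and, by scaling and dominated convergence,
$$R^{n+2s}G(Rx)=\int_0^\infty R^{2s}\varpi(\lambda/R^2)\,Y_\lambda(x)\,d\lambda\to\frac{\sin\pi s}\pi\int_0^\infty\lambda^s\,Y_\lambda(x)\,d\lambda$$
with all derivatives. The limit is positive, radial and homogeneous of degree $-n-2s$, so it is $c_0\Gamma$.

Finally, let $x$ range in a compact subset of $\{|x|\ge2\eps\}$, and let $\chi\in C_0^\infty(B_\eps)$ equal $1$ near the origin. The function $(1-\chi(\cdot/R))\Theta$ is $O(R^{-\infty})$ in every $C^k(\R^n)$, and so is its convolution with $G$. For the remaining part of $\Theta$, dominated convergence gives, uniformly in $x$,
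$$\int R^{n+2s+|\alpha|}(\partial^\alpha G)(Rx-y)\,\chi(y/R)\,\Theta(y)\,dy\to c_0\,\partial^\alpha\Gamma(x)\int\Theta.$$
This proves Lemma~\ref{KER}.

\section*{Appendix B -- Bounded solutions on cylinders and proof of Proposition \ref{EXIST}}

We regard $t:=x_n$ as a time variable, in the spirit of spatial dynamics \cite{Ki}. Only finitely many Fourier modes oscillate in $t$, and a Hamiltonian identity keeps them small. For identities of this kind in nonlocal problems, see \cite{CS,BS}. Below, $C$ changes from line to line and does not depend on $\rho$.

\emph{Step 1: the setting.} Let $\mathcal Y$ be the space of the real functions $v(x')=\sum_{j\in\Z^{n-1}}v_je^{ij\cdot x'/\rho}$ with finite norm $\|v\|^2:=\sum(1+|j|^2)^n|v_j|^2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the $\ell^2$ product and norm of the coefficients. Up to a dilation, $\mathcal Y$ is the algebra $H^n$ of the standard torus. So it embeds in $L^\infty$ and, for $\|v\|,\|\tilde v\|\le\Lambda\le1$,
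\begin{equation}\label{moser}
\|N(v)-N(\tilde v)\|\le C\Lambda^{m-1}\|v-\tilde v\|,\qquad\|N(v)-c\,v^m\|\le C\Lambda^{m+1}.
\end{equation}
Let $\mathcal X$ be the space of the bounded continuous maps $\R\to\mathcal Y$, with the supremum norm. Let $P$ be the projection on the modes with $|j|<\rho$, and let $\kappa$ be the multiplier
$$\kappa_j:=\big|1-|j|^2/\rho^2\big|^{1/2}.$$
Since $\rho^2\in\N+\frac12$, we have $\kappa_j\ge1/(2\rho)$.

For a multiplier $\nu$ with $\nu_j\ge\nu_*>0$ and $\nu_j=O(1+|j|)$, and for $F\in\mathcal X$, define
$$Z_\nu F(t):=\int_\R\frac{e^{-\nu|t-t'|}}{2\nu}\,F(t')\,dt'.$$
The function $z=Z_\nu F$ solves $\nu^2z-z''=F$, so that
\begin{equation}\label{ham0}
2\langle F,z'\rangle=\big(\|\nu z\|_2^2-\|z'\|_2^2\big)',\qquad\text{and}\qquad\|\nu z\|_2,\ \|z'\|_2\le\nu_*^{-1}\|F\|_{\mathcal X}.
\end{equation}
By \eqref{G}, $G*F=\int\varpi(\lambda)Z_{\nu(\lambda)}F\,d\lambda$, where $\nu(\lambda)_j:=(\lambda+|j|^2/\rho^2)^{1/2}\ge\sqrt\lambda$. Set
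$$\KK F:=G*F+\frac1s\,Z_\kappa(1-P)F.$$
This operator commutes with translations, and $\|\KK F(t)\|\le\int\gamma(t-t')\|F(t')\|\,dt'$ with
\begin{equation}\label{gam}
\gamma(t):=\int_0^\infty\varpi(\lambda)\frac{e^{-\sqrt\lambda|t|}}{2\sqrt\lambda}\,d\lambda+\frac\rho s\,e^{-|t|/(2\rho)},\qquad\int_\R(1+|t|)^s\gamma(t)\,dt\le\rho^C.
\end{equation}
If $F$ is Lipschitz in $t$, we may differentiate under the integral in $\lambda$. Since $\int\varpi(\lambda)\lambda^{-1}d\lambda<\infty$, formula \eqref{ham0} gives, for all $T\in\R$,
$$\Big|\int_0^T\langle F,(\KK F)'\rangle\,dt\Big|\le\rho^C\|F\|_{\mathcal X}^2.$$
Moreover, $\langle N(u),u'\rangle$ is the derivative in $t$ of the mean in $x'$ of $\int_0^uN$. Hence, if $u$ is Lipschitz in $t$, $\|u\|_{\mathcal X}\le1$ and $a:=u-\KK N(u)$, then
\begin{equation}\label{ham}
\Big|\int_0^T\langle N(u),a'\rangle\,dt\Big|\le\rho^C\|u\|_{\mathcal X}^3\quad\text{for all }T\in\R.
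\end{equation}

\emph{Step 2: a truncated problem.} For a curve $a$ in the finite-dimensional space $P\mathcal Y$, let
$$e[a](t):=\|a'(t)\|_2^2+\|\kappa a(t)\|_2^2.$$
Let $h:=\tau p+\tau^mq$ and $\eps:=4\rho\tau\ge2|h|_\rho$. Then $h$ is such a curve, $h''+\kappa^2h=0$ and $e[h]\le\eps^2$. The inequality $e[a]\le3\eps^2$ implies $\|a\|,\|a'\|\le\Lambda:=\rho^{C_1}\eps$, for a suitable $C_1$. By taking the constant of Proposition~\ref{EXIST} large, we may assume that $\eps$ is smaller than any fixed negative power of $\rho$.

Let $\Sigma$ be the set of the maps $b:\R\to P\mathcal Y$ that are bounded by $\Lambda$ and $\Lambda$-Lipschitz. It is convex, and compact for the locally uniform convergence. For $b\in\Sigma$, by \eqref{moser} and \eqref{gam}, the map $u\mapsto b+\KK N(u)$ is a contraction, with constant $1/2$, of the ball of radius $2\Lambda$ in $\mathcal X$. Let $u_b$ be its fixed point. By translation invariance, $u_b$ is $2\Lambda$-Lipschitz. It depends continuously on $b$ for the locally uniform convergence, because the Picard iterates do and they converge uniformly in $b$.

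Take a smooth function $\chi$ with $\chi=1$ in $[0,2]$ and $\chi=0$ in $[3,\infty)$. Let $a$ solve the ordinary differential equation
$$a''+\kappa^2a=-\frac1s\,\chi\big(e[a]/\eps^2\big)\,PN(u_b),\qquad a(0)=h(0),\quad a'(0)=h'(0).$$
Then
\begin{equation}\label{eprime}
e[a]'=-\frac2s\,\chi\big(e[a]/\eps^2\big)\,\langle N(u_b),a'\rangle.
\end{equation}
So $e[a]\le3\eps^2$ for all $t$, and $a\in\Sigma$. The map $b\mapsto a$ is continuous. By the Schauder--Tychonoff Theorem, it has a fixed point $a=b$. We write $u:=u_a$.

\emph{Step 3: the truncation is inactive.} On the largest interval around $0$ on which $e[a]<2\eps^2$, formulas \eqref{eprime} and \eqref{ham} give
$$e[a]\le\eps^2+\rho^C\Lambda^3\le\tfrac32\,\eps^2.$$
So this interval is $\R$. Duhamel's formula then yields $u=h+\mathcal WN(u)+G*N(u)$, where
$$\mathcal WF(t):=-\frac1s\int_0^t\frac{\sin\kappa(t-t')}{\kappa}\,PF(t')\,dt'+\frac1s\,Z_\kappa(1-P)F(t).$$
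One checks mode by mode that $-(\Delta+1)\mathcal WF=F/s$. By Lemma~\ref{KER}(a), $u$ is an entire solution of \eqref{eqN}. Moreover $|u|\le C\Lambda\le\rho^C\tau$.

\emph{Step 4: the expansion.} The function $w:=c\,\mathcal W(p^m)$ depends only on $p$ and satisfies \eqref{w}. From the bounds above and the integral equation,
$$\|u(t)-h(t)\|\le\rho^C\min\{\tau,\ \tau^2(1+|t|)\}\le\rho^C\tau^{1+s}(1+|t|)^s.$$
Also $\|h-\tau p\|_{\mathcal X}\le\rho^C\tau^{3/2}$. By \eqref{moser}, the function $F:=N(u)-c\,\tau^mp^m$ therefore satisfies
$$\|F(t)\|\le\rho^C\tau^{m+s/2}(1+|t|)^s.$$
The function estimated in \eqref{exp} is $\mathcal WF+G*F$. By \eqref{gam}, it is at most $\rho^C\tau^{m+s/2}$ for $|t|\le r$. This proves Proposition~\ref{EXIST}.

\begin{proof}[Proof of Theorem~\ref{MAIN}(iii)]
Let $n=1$ and let $u$ be an entire solution with $M:=\|u\|_{L^\infty}$ small. By Lemma~\ref{KER}(a), the function $a:=u-G*N(u)=u+O(M^2)$ solves $a''+a=-N(u)/s$. The proof of \eqref{ham} applies with $\mathcal Y=\R$ and $\KK F=G*F$. It shows that the oscillation on $\R$ of $e:=(a')^2+a^2$ is $O(M^3)$. Since $\sup|a|\ge M-CM^2$, we get $e(0)\ge M^2-CM^3$. In $[0,2\pi]$ we have $a(t)=a(0)\cos t+a'(0)\sin t+O(M^2)$. Hence $\max_{[0,2\pi]}|u|\ge M/2$.

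Consequently, if $u_j/\delta_j\to f$ as in the definition of $\BB$, then $\|u_j\|_{L^\infty}\le C\delta_j$. So $N(u_j)/\delta_j\to0$ uniformly in $\R$. Passing to the limit in Lemma~\ref{KER}(a), we obtain $f''+f=0$.
\end{proof}

\end{document}
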